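# The range of the Euler characteristic of complete intersection Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp bounds on the Euler characteristic of complete intersection Calabi–Yau manifolds in products of projective spaces, in every dimension $n\ge3$. The hypersurface of degree $n+2$ is the only configuration with the largest $|\chi|$, and the intersection of degrees $(2,n+1)$ comes next. In even dimension, the smallest value for a manifold that is not a product is $2\cdot12^{n/2}$. Such bounds were known in dimensions three and four, from computer classifications. The main tool is an operation on configuration matrices that never decreases $|\chi|$.

## General remarks

Bouchard's lectures [1, section 3.3] explain how to compute the Euler characteristic of a complete intersection Calabi–Yau threefold from its configuration matrix, and note that it is never positive. The list of Candelas, Dale, Lütken and Schimmrigk [3] shows more precisely that $-200\le\chi\le0$. Gray, Haupt and Lukas [4, 5] listed 921,497 fourfold configurations and found $288\le\chi\le2610$ for those that are not products. For fivefolds only partial lists exist [6, 7], and the full list is estimated in [7] to have about $10^8$ entries. To our knowledge, no sharp bound other than the sign was known for $n\ge5$.

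We obtain the bounds in all dimensions without using any list. The Chern class formula is standard [2], and the argument for the sign is the one used for fourfolds in [4].

Section 1 states the result. Section 2 introduces *folding*, which generalizes the determinantal contraction of [3]. The effect of that contraction on $\chi$ is known for threefolds and fourfolds [3, 4, 8, 9], and the word "fold" is borrowed from Stallings' operation on graphs [11]. Section 3 deduces the upper bounds. Section 4, which is independent of sections 2 and 3, proves the lower bound using the Todd class. Other positivity questions about Todd classes of these manifolds are studied in [10].

## 1 Complete intersection manifolds

### 1.1 Configurations

**Definition 1.1.** A *configuration* is a matrix of nonnegative integers
$$
Q=\left[\begin{array}{c|ccc}\mathbb P^{n_1}&q^1_1&\cdots&q^1_N\\ \vdots&\vdots&&\vdots\\ \mathbb P^{n_l}&q^l_1&\cdots&q^l_N\end{array}\right],\qquad n_r\ge1,
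$$
such that

1. the entries of row $r$ add up to $n_r+1$;
2. the entries of each column add up to at least $2$;
3. no permutation of rows and columns makes the matrix block diagonal.

Its *dimension* is $n=\sum_r n_r-N$.

The columns are the multidegrees of $N$ equations in $\prod_r\mathbb P^{n_r}$. For $n\geq1$, general equations define a smooth $n$-fold $X$ [2], and condition 1 makes its canonical bundle trivial. Condition 2 discards linear equations, which only lower some $n_r$. Condition 3 discards products, for which $\chi$ is multiplicative.

Define
$$
E_n=\frac{(n+1)^{n+2}+(-1)^n(n+1)(n+3)}{n+2},
$$
$$
E'_n=\frac{2\,(n^{n+3}+(-1)^n)}{n^2-1}+(-1)^n(n+3)-\frac{(1+(-1)^n)(n+1)}{2(n-1)}.
$$

**Theorem 1.2.** *Let $X$ belong to a configuration $Q$ of dimension $n\ge3$. Then*
$$
-E_n\le\chi(X)\le0\quad(n\text{ odd}),\qquad 2\cdot12^{n/2}\le\chi(X)\le E_n\quad(n\text{ even}),
$$
*and each bound is attained in every such dimension. The only configuration with $|\chi|=E_n$ is $\mathbb P^{n+1}[n+2]$. Every other configuration satisfies $|\chi|\le E'_n<E_n$, and $E'_n$ is attained by $\mathbb P^{n+2}[n+1,\,2]$.*

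**Example 1.3.** In low dimensions the theorem gives the following values.

| $n$ | range of $\chi$ | $E'_n$ |
|---|---|---|
| 3 | $[-200,\ 0]$ | 176 |
| 4 | $[288,\ 2610]$ | 2190 |
| 5 | $[-39984,\ 0]$ | 32544 |
| 6 | $[3456,\ 720608]$ | 575876 |

As $n\to\infty$, the ratio $E'_n/E_n$ tends to $2/e$.

### 1.2 Chern classes

Let us fix some notation. We write $[x^k]P$ for the coefficient of $x^k$ in a power series or Laurent series $P$. We write $P\preceq P'$ if all coefficients of $P'-P$ are nonnegative. Put $\phi(w)=w/(1-w)$.

Let $x_r$ be the hyperplane class of $\mathbb P^{n_r}$, and let $D_a=\sum_r q^r_ax_r$. The Euler sequence and adjunction give $c(T^*X)=\prod_r(1-x_r)^{n_r+1}/\prod_a(1-D_a)$. The signed Euler characteristic $\eta(Q)=(-1)^n\chi(X)$ is therefore
$$
\eta(Q)=[x_1^{n_1}\cdots x_l^{n_l}]\ \prod_a\phi(D_a)\prod_r(1-x_r)^{n_r+1}.\tag{1.1}
$$

If $y_1,\dots,y_k$ are linear forms with nonnegative coefficients, then
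$$
\frac{\prod_i(1-y_i)}{1-\sum_iy_i}=\exp\sum_{s\ge2}\frac{(\sum_iy_i)^s-\sum_iy_i^s}{s}\succeq1.\tag{1.2}
$$
By condition 1, we can distribute the factors $1-x_r$ among the columns and get
$$
c(T^*X)=\prod_a\frac{\prod_r(1-x_r)^{q^r_a}}{1-D_a}=\exp\sum_{s\ge2}\frac{p_s}{s},\qquad p_s=\sum_a\Big(D_a^s-\sum_rq^r_ax_r^s\Big)\succeq0.\tag{1.3}
$$
In particular $\eta(Q)\ge0$, so that $\eta(Q)=|\chi(X)|$.

Two series will appear often:
$$
h_m(x)=\frac{(1-x)^m}{1-mx}=\exp\sum_{s\ge2}\frac{m^s-m}{s}x^s,\qquad
\delta(w)=\frac{e^{-w}}{1-w}=\exp\sum_{s\ge2}\frac{w^s}{s}=\sum_\ell\delta_\ell w^\ell .
$$
Here $\delta_\ell=\sum_{k\le\ell}(-1)^k/k!$. Thus $\delta_0=1$, $\delta_1=0$, and $\frac13\le\delta_\ell\le\frac12$ for $\ell\ge2$.

**Example 1.4.** The binomial theorem gives the first of the identities
$$
[x^{k-1}]\frac{(1-x)^k}{1-cx}=\frac{(c-1)^k-(-1)^k}{c},\qquad [x^{k-1}]\frac{(1-x)^k}{(1-cx)^2}=k(c-1)^{k-1}.\tag{1.4}
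$$
The second follows on multiplying by $c$ and differentiating in $c$. From (1.1) we then find $\eta(\mathbb P^{n+1}[n+2])=E_n$. Similarly, the partial fraction expansion
$$
\phi(cx)\phi(2x)=1+\frac{2}{(c-2)(1-cx)}-\frac{c}{(c-2)(1-2x)},\qquad c=n+1,
$$
gives $\eta(\mathbb P^{n+2}[n+1,2])=E'_n$.

## 2 Folding

### 2.1 Folding along a row

**Definition 2.1.** Suppose that row $r$ of $Q$ has nonzero entries $m_1,\dots,m_j$, with $j\ge2$. Put
$$
d=1+\sum_{i=1}^j(m_i-1).
$$
The *fold* of $Q$ along row $r$ is obtained as follows. Replace the $j$ corresponding columns by their sum, change the entry of the new column in row $r$ to $d$, and replace $\mathbb P^{n_r}$ by $\mathbb P^{d-1}$. If $d=1$, delete the row.

Both $N$ and $\sum_rn_r$ drop by $j-1$, so the dimension is unchanged. Conditions 1 and 3 are clearly preserved. The new column sum is at least $2j-(j-1)-1=j\geq2$, so the fold is again a configuration. The case $d=1$ is the determinantal contraction.

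**Theorem 2.2.** *If $Q'$ is a fold of $Q$, then $\eta(Q)\le\eta(Q')$.*

**Example 2.3.** The Tian–Yau configuration folds twice:
$$
\left[\begin{array}{c|ccc}\mathbb P^3&1&3&0\\ \mathbb P^3&1&0&3\end{array}\right]_{-18}\longrightarrow
\left[\begin{array}{c|cc}\mathbb P^2&3&0\\ \mathbb P^3&1&3\end{array}\right]_{-54}\longrightarrow
\left[\begin{array}{c|c}\mathbb P^2&3\\ \mathbb P^2&3\end{array}\right]_{-162}.
$$
The subscripts are the Euler characteristics.

**Remark 2.4.** All the columns that meet the row must be merged at once. Merging only two of them can decrease $\eta$, as in
$$
\left[\begin{array}{c|ccc}\mathbb P^1&0&0&2\\ \mathbb P^5&2&2&2\end{array}\right]_{-112}\longrightarrow
\left[\begin{array}{c|cc}\mathbb P^1&0&2\\ \mathbb P^4&3&2\end{array}\right]_{-108}.
$$

The rest of this section proves Theorem 2.2.

### 2.2 Reduction to a single row

Number the columns so that the nonzero entries of the row come first and $m_1\ge\dots\ge m_j$. Write $x=x_r$ and $D_i=m_ix+A_i$ for $i\le j$, and put $A=\sum_iA_i$. Since $n_r=d+j-2$, formula (1.1) expresses $\eta(Q)$ and $\eta(Q')$ as the coefficients of one and the same monomial in $ZL$ and $ZR$ respectively, where
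$$
L=[x^{d+j-2}]\prod_{i=1}^j(1-x)^{m_i}(1-A_i)\,\phi(m_ix+A_i),
$$
$$
R=[x^{d-1}]\,(1-x)^d\,\phi(dx+A)\prod_{i=1}^j(1-A_i),
$$
$$
Z=\prod_{i\le j}\frac{\prod_{s\ne r}(1-x_s)^{q^s_i}}{1-A_i}\ \prod_{a>j}\Big(\phi(D_a)\prod_{s\neq r}(1-x_s)^{q^s_a}\Big).
$$
By (1.2) we have $Z\succeq0$. So it suffices to prove that $L\preceq R$ as power series in independent variables $A_1,\dots,A_j$.

Fix a monomial $\prod_iA_i^{\alpha_i}$, with coefficients $L_\alpha$ and $R_\alpha$ in $L$ and $R$. Put
$$
U=\{i:\alpha_i=1\},\qquad u=|U|,\qquad b=\sum_{\alpha_i\ge2}\alpha_i .
$$
Notice that $b\ne1$. For a variable $C$, the identity $(1-C)\phi(w+C)=C+w/(1-w-C)$ gives
$$
[C^k]\,(1-C)\phi(w+C)=\phi(w)T_k(w),\qquad
T_k(w)=\begin{cases}(1-w)^{-k}&k\ne1,\\ T(w):=w^{-1}+\phi(w)&k=1.\end{cases}\tag{2.1}
$$
With $\Pi=m_1\cdots m_j$, we obtain
$$
L_\alpha=\Pi\,[x^{d-2}]\prod_ih_{m_i}(x)\,T_{\alpha_i}(m_ix).\tag{2.2}
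$$

For the other side, define
$$
F(w)=w(1-w)^{-b}\delta(w),\qquad P_k(x)=(1-x)^de^{dx}F^{(k)}(dx).
$$

**Lemma 2.5.** *We have $R_\alpha\ge[x^{d-1}]P_u$.*

*Proof.* Set to zero the variables with $\alpha_i=0$. Let $B=\sum_{i\in U}A_i$ and $C=\sum_{\alpha_i\ge2}A_i$. The series defining $R$ is the product of $\prod_{\alpha_i\ge2}(1-A_i)/(1-C)\succeq1$ and
$$
(1-x)^d(1-C)\,\phi(dx+B+C)\prod_{i\in U}(1-A_i).
$$
By (1.2), the latter has nonnegative coefficients as a series in $x$, $C$ and the $A_i$ with $i\in U$. Hence $R_\alpha$ is at least its coefficient of $x^{d-1}C^b\prod_{i\in U}A_i$.

Modulo the squares $A_i^2$, we have $\prod_{i\in U}(1-A_i)=e^{-B}$. By (2.1), the coefficient of $C^b$ is then $(1-x)^de^{dx}F(dx+B)$. The coefficient of $\prod_{i\in U}A_i$ in this series is $P_u$. ∎

It remains to prove that
$$
L_\alpha\le[x^{d-1}]P_u.\tag{2.3}
$$
We treat all rows together except $(1,\dots,1)$ and $(2,2,1,\dots,1)$, which are left to section 2.5.

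### 2.3 Rescaling

The first step is to remove the prefactor $\Pi$ in (2.2) by rescaling $x$. Put $S_s=\sum_i(m_i^s-m_i)$ and $G_s(m)=1+m+\dots+m^{s-2}$. Since $m^s-m=m(m-1)G_s(m)$, we have
$$
S_s\le S_2\,G_s(m_1).\tag{2.4}
$$

A *move* replaces $(m_1,m_i)$ by $(m_1+1,m_i-1)$, for some $i\ge2$ with $m_i\ge2$. It preserves $d$, and repeated moves lead to $(d,1,\dots,1)$. Let $\Delta=m_1-m_i+1$ and $M=(m_1+1)(m_i-1)$, and denote the quantities after the move by primes. For $d\ge4$,
$$
\frac{\Pi}{\Pi'}=1+\frac\Delta M,\qquad S_2'=S_2+2\Delta,\qquad S_2\le(d-2)M.\tag{2.5}
$$
The two equalities are immediate. For the inequality, if $m_i=2$ then $S_2\le m_1(d-2)+2\le(d-2)(m_1+1)$. If $m_i\ge3$ then $S_2\le m_1(d-1)\le2(d-2)m_1$.

**Lemma 2.6.** *Suppose that $d\ge2$ and that the row is not $(2,2,1,\dots,1)$. Then there is a number $\kappa\ge1$ such that*
$$
\Pi=d\,\kappa^{d-2},\qquad \kappa^sS_s\le d^s-d\ \ (s\ge2),\qquad \kappa m_1\le d,\qquad \kappa m_i\le d-1\ \ (i\ge2).
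$$

*Proof.* If $m_2=1$, then $m_1=d$ and we take $\kappa=1$. Otherwise $d\ge4$, and we define $\kappa$ by the first condition. Since $\Pi\ge d$, we have $\kappa\ge1$.

By Bernoulli's inequality and (2.5), every move satisfies
$$
(S_2'/S_2)^{(d-2)/2}\ge1+(d-2)\Delta/S_2\ge\Pi/\Pi'.
$$
So $\Pi S_2^{(d-2)/2}$ does not decrease under moves. Comparing with $(d,1,\dots,1)$ gives
$$
\kappa^2S_2\le d(d-1).\tag{2.6}
$$
Next, $m\le2^{m-1}$ implies $\Pi\le m_12^{d-m_1}$. Using Bernoulli's inequality again,
$$
\frac\Pi d\le\prod_{t=m_1+1}^d\frac{2(t-1)}t\le\prod_{t=m_1+1}^d\Big(1+\frac1t\Big)^{t-2}\le\Big(\frac{d+1}{m_1+1}\Big)^{d-2}.
$$
Hence $\kappa\le(d+1)/(m_1+1)$, and in particular $\kappa m_1\le d$.

The ratio $G_s(m)/(m+1)^{s-2}$ is $s-1$ times the average of $\xi^{s-2}$ over the interval $[\frac1{m+1},\frac m{m+1}]$. This interval is centred at $\frac12$ and widens with $m$. By convexity, the ratio is nondecreasing for $m\ge1$. It follows that $\kappa^{s-2}G_s(m_1)\le G_s(d)$. With (2.4) and (2.6), this gives $\kappa^sS_s\le d(d-1)G_s(d)=d^s-d$.

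Finally, for $i\ge2$ we have $m_i^2\le\frac34S_2$. Indeed, if $m_i\ge3$ then $S_2\ge2m_i(m_i-1)$, and if $m_i\le2$ we use $S_2\ge2(d-1)\ge6$. So $(\kappa m_i)^2\le\frac34d(d-1)\le(d-1)^2$. ∎

### 2.4 Absorbing the poles

The factors $T$ in (2.2) have poles, and we now absorb them one at a time into the series $P_k$. Assume that $d\ge2$.

Since $\delta'=\phi\delta$, we can write $F^{(k)}=\delta g_k$, where
$$
g_0=w(1-w)^{-b},\qquad g_{k+1}=g_k'+\phi g_k .
$$
Thus $P_k=h_d(x)g_k(dx)$ with $g_k\succeq0$. Moreover $g_1=g_0\,(T+b/(1-w))$, and $h_d/h_2\succeq0$ by the exponential formula for $h_m$. We conclude that
$$
T(dx)P_0\preceq P_1,\qquad \phi(dx)P_k\preceq P_{k+1},\qquad P_k/h_2\succeq0.\tag{2.7}
$$
From $h_d'/h_d=d\,(\phi(dx)-\phi(x))$ we also get
$$
P_{k+1}=\tfrac1dP_k'+\phi(x)P_k.\tag{2.8}
$$

**Lemma 2.7.** *For $v\ge1$ and $k\ge0$,*
$$
[x^{d-1}]\,T(x)^vP_k\le[x^{d-1}]\,T(x)^{v-1}P_{k+1},
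$$
*with equality if $v=1$.*

*Proof.* By (2.8), the right side minus the left side is $\frac1d[x^d]\,T^{v-1}(xP_k'-dP_k)$. Every Laurent series $Y$ satisfies $[x^d](xY'-dY)=0$. Apply this to $Y=T^{v-1}P_k$, and use
$$
xT'(x)=-\frac1x+\frac x{(1-x)^2}=-\frac1{x\,h_2(x)}.
$$
The difference vanishes for $v=1$. For $v\ge2$ it equals
$$
\frac{v-1}d\,[x^{d+1}]\,T^{v-2}\,\frac{P_k}{h_2},
$$
which is nonnegative by (2.7). ∎

We can now prove (2.3) for the rows of Lemma 2.6. Put $c_i=\kappa m_i$ and substitute $\kappa x$ for $x$ in (2.2). This turns the prefactor $\Pi$ into $d$. Lemma 2.6 gives
$$
\prod_ih_{m_i}(\kappa x)\preceq h_d(x),\qquad \prod_{i\notin U}T_{\alpha_i}(c_ix)\preceq(1-dx)^{-b}.
$$
Since $P_0=dx\,h_d(x)(1-dx)^{-b}$, it follows that
$$
L_\alpha\le[x^{d-1}]\,P_0\prod_{i\in U}T(c_ix).\tag{2.9}
$$

Write $c_1=d^\theta$ with $0\le\theta\le1$. Convexity of the exponential, applied to each coefficient, gives
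$$
T(c_1x)\preceq(1-\theta)\,T(x)+\theta\,T(dx).
$$
For $i\ge2$, the number $c=c_i$ lies in $[1,d-1]$, and
$$
T(cx)\preceq\tfrac1c\,T(x)+\big(1-\tfrac1c\big)\phi(dx).
$$
Indeed, the coefficients of $x^{-1}$ agree. For $s\ge1$, the inequality between the coefficients of $x^s$ follows from $1+c+\dots+c^s\le(1+c)^s\le d^s$.

So the right side of (2.9) is at most a convex combination of numbers
$$
[x^{d-1}]\,P_0\,T(dx)^\sigma\phi(dx)^{v'}T(x)^v,\qquad\sigma\in\{0,1\},\quad\sigma+v'+v=u.
$$
By (2.7), each is at most $[x^{d-1}]T(x)^vP_{u-v}$. By Lemma 2.7, this is at most $[x^{d-1}]P_u$. This proves (2.3) for these rows.

### 2.5 The two remaining rows

For the last two rows we compare terms directly. Write $\rho\models\ell$ if $\rho=(\rho_1,\dots,\rho_i)$ is a sequence of integers $\rho_t\ge2$ with sum $\ell$. The empty sequence is allowed when $\ell=0$. Then
$$
\delta_\ell=\sum_{\rho\models\ell}\frac1{i!\,\rho_1\cdots\rho_i}.\tag{2.10}
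$$

We shall use the following estimate. If $p-1\ge\sum_t(\rho_t-1)$, then
$$
p!\ge\beta_i\,2^{p-1-i}\rho_1\cdots\rho_i,\qquad\beta_i=(i+1)!/2^i\ge1.\tag{2.11}
$$
To see this, consider the factors $2,\dots,p$ of $p!$. The first $i$ of them give $(i+1)!$. Allot $\rho_t-2$ of the others to each part $\rho_t$; their product is at least $\rho_t!/2\ge\rho_t2^{\rho_t-3}$. Each factor left over is at least $2$.

**The row $(1,\dots,1)$.** Here $d=1$ and $h_1=1$, so
$$
L_\alpha=[x^{u-1}](1-x)^{-b}\Big(1+\frac{x^2}{1-x}\Big)^u,\qquad[x^0]P_u=u!\,[x^{u-1}](1-x)^{-b}\delta(x).
$$
For $\ell\le u-1$, (2.10) and (2.11) with $p=u-i$ give
$$
[x^\ell]\Big(1+\frac{x^2}{1-x}\Big)^u=\sum_{\rho\models\ell}\binom ui\le u!\,\delta_\ell .
$$
This proves (2.3).

**The row $(2,2,1,\dots,1)$.** Here $d=3$. Put $a_t=[x^t](1-x)^{-b}$, and let $\delta_\ell=0$ for $\ell<0$. Since $(1-x)^3e^{3x}=1-\frac32x^2+\cdots$, we have
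$$
[x^2]P_u=\sum_{t+\ell=u+1}a_t\Big(\tfrac92(u+2)!\,\delta_\ell-\tfrac32u!\,\delta_{\ell-2}\Big)\ge4\,(u+2)!\sum_{t+\ell=u+1}a_t\delta_\ell.\tag{2.12}
$$
For the inequality, note that $\ell\ge2$ forces both $u\ge1$ and $\delta_{\ell-2}\le2\delta_\ell$.

Now let $z=x^2/(1-2x)$. Then
$$
h_2=1+z,\qquad xT(x)\preceq1+z,\qquad xT(2x)=\tfrac12(1+4z).
$$
Let $\sigma=|U\cap\{1,2\}|$ and $k_i=[z^i]\,(1+z)^{u+2-\sigma}\big(\frac{1+4z}2\big)^\sigma$. Then (2.2) gives
$$
L_\alpha\le4\,[x^{u+1}](1-2x)^{-b}\sum_ik_iz^i=4\sum_{t+\ell=u+1}a_t\sum_{\rho\models\ell}2^{u+1-2i}k_i.\tag{2.13}
$$
In this sum $u+2\ge2i+1$. Expanding $1+4z=(1+z)+3z$, we find for $\sigma=0,1,2$ that
$$
\frac{k_i}{\binom{u+2}i}\le\Big(\frac12+\frac{3i}{2(u+2)}\Big)^\sigma\le\Big(\frac{5i+1}{4i+2}\Big)^\sigma\le\beta_i .
$$
In the last step, the fraction is at most $1$ for $i\le1$, equals $\frac{11}{10}$ for $i=2$, and is always below $\frac54$, whereas $\beta_2=\frac32$ and $\beta_i\ge3$ for $i\ge3$.

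Now (2.11) with $p=u+2-i$ yields
$$
2^{u+1-2i}k_i\le\frac{(u+2)!}{i!\,\rho_1\cdots\rho_i}.
$$
By (2.10), the right side of (2.13) is at most the right side of (2.12). This completes the proof of (2.3), and hence of Theorem 2.2. ∎

## 3 The upper bounds

Folding will reduce every configuration to one of three simple kinds, which we examine in turn. Throughout this section $n\ge3$.

### 3.1 A single projective space

**Proposition 3.1.** *A configuration with one row and at least two columns satisfies $\eta\le E'_n$. Moreover $E_n'<E_n$.*

*Proof.* Use the notation of section 2.3, with $d=n+2$. Then
$$
\eta=\Pi\,[x^n]\exp\sum_{s\ge2}\frac{S_sx^s}{s}.
$$
Entries equal to $1$ do not affect this expression. Repeated moves lead first to $(n+1,2,1,\dots,1)$ and then to $(n+2,1,\dots,1)$. So it suffices to show that every move strictly increases $\eta$.

Put $\lambda^n=\Pi/\Pi'$, so that $\eta=\Pi'\,[x^n]\exp\sum_s\lambda^sS_sx^s/s$. For $2\le s\le n$, Bernoulli's inequality gives $\lambda^s\le1+s\Delta/(nM)$. By (2.4) and (2.5),
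$$
(\lambda^s-1)S_s\le s\Delta\,G_s(m_1)\le s\int_0^1\big((m_1+t)^{s-1}-(m_i-1+t)^{s-1}\big)\,dt=S'_s-S_s .
$$
The middle inequality follows by factoring $\Delta$ out of the integrand, and it is strict for $s\ge3$. Hence $\lambda^sS_s\le S_s'$ for $2\le s\le n$, with strict inequality at $s=n$. ∎

### 3.2 Hypersurfaces

**Example 3.2.** Let $E_n''$ be the value of $\eta$ for the hypersurface in $\mathbb P^1\times\mathbb P^n$, and put $d=n+1$. By (1.1) and (1.4),
$$
E''_n=2\,[x^n](1-x)^d\big(\phi'(dx)-\phi(dx)\big)=2\big((n+1)n^n-E_{n-1}\big).
$$
Thus $E_3''=168$ and $E_4''=2160$. Since $E_{n-1}\le n^n$, we always have $E''_n\ge2n^{n+1}$.

In the notation of section 2.4 with $b=0$, the first expression is $2[x^{d-1}]P_1$. Using Lemma 2.7 with $v=1$, and then $xT(x)\preceq h_2$, we get
$$
E''_n=2d\,[x^n]\,h_d(x)\,xT(x)\le2d\,[x^n]\,h_dh_2=E'_n.\tag{3.1}
$$

**Proposition 3.3.** *A configuration with one column and at least two rows satisfies $\eta\le E''_n$.*

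*Proof.* Let $D$ be the class of the hypersurface. By (1.3), $c(T^*X)\preceq\delta(D)$. Therefore
$$
\eta\le\delta_n\,[x_1^{n_1}\cdots x_l^{n_l}]D^{n+1}=\delta_n\,(n+1)!\prod_r\gamma_{n_r},\qquad\gamma_k=\frac{(k+1)^k}{k!}.
$$
We have $\gamma_0=1$, and the ratio $\gamma_k/\gamma_{k-1}=(1+1/k)^k$ increases with $k$. So the sequence $\gamma_k$ is log-convex, and in particular $\gamma_k\gamma_{k'}\le\gamma_{k+k'}$.

Unless the ambient space is $\mathbb P^1\times\mathbb P^n$, its factors can be sorted into two groups, each of total dimension at least $2$. Log-convexity then gives $\prod_r\gamma_{n_r}\le\gamma_2\gamma_{n-1}$, so that
$$
\eta\le\tfrac92\,\delta_n\,(n+1)n^n .
$$
The right side is $162$ for $n=3$ and $2160$ for $n=4$. For $n\ge5$ we have $\delta_n\le\delta_6=\frac{53}{144}$, so the right side is less than $\frac53(n+1)n^n\le2n^{n+1}$. In every case it is at most $E_n''$. ∎

### 3.3 Bilinear equations

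**Proposition 3.4.** *The configuration of $n+2$ bilinear equations in $\mathbb P^{n+1}\times\mathbb P^{n+1}$ satisfies $\eta\le E''_n$.*

*Proof.* Each column contributes the factor $(x_1+x_2)\big(1+\frac{x_1x_2}{1-x_1-x_2}\big)$ to (1.1). Hence
$$
\eta=\sum_{1\le i\le n/2}\binom{n+2}i\binom{n-i-1}{i-1}\binom{2n+2-2i}{n+1-i}.
$$
For $n=3,4,5,6$ this equals $100$, $720$, $4704$ and $32480$, each of which is below $2n^{n+1}$.

In general, the second binomial is at most $\binom{n-2}{i-1}$ and the third is at most $\binom{2n}n$. Vandermonde's identity then gives $\eta\le\binom{2n}{n-1}\binom{2n}n$. For $n=7$ this bound is $3003\cdot3432<2\cdot7^8$. Each further increase of $n$ multiplies the bound by less than $16$, and multiplies $2n^{n+1}$ by more than $16$. So $\eta\le2n^{n+1}\le E_n''$. ∎

### 3.4 The general configuration

Let $Q$ be any configuration other than $\mathbb P^{n+1}[n+2]$. As long as there are at least two columns, condition 3 provides a row that meets two of them. So we can fold until a single column remains, and by Theorem 2.2 this does not decrease $\eta$. If the final configuration has at least two rows, Proposition 3.3 and (3.1) give $\eta(Q)\le E'_n$.

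Otherwise the final configuration is $\mathbb P^{n+1}[n+2]$. Let $Q_1$ be the configuration just before the last fold, so that $\eta(Q)\le\eta(Q_1)$. A fold deletes at most the row along which it is made. Hence there are two possibilities.

- $Q_1$ has a single row. Then Proposition 3.1 applies.
- $Q_1$ has two rows, one of which is $(1,\dots,1)$. By condition 2, the other row meets every column. If it has an entry larger than $1$, we fold along it instead and obtain a configuration covered by Proposition 3.3. If not, $Q_1$ is the configuration of Proposition 3.4.

In all cases $\eta(Q)\le E'_n<E_n$. Together with Example 1.4, this proves all the statements of Theorem 1.2 that involve $E_n$ and $E'_n$.

## 4 The lower bound

### 4.1 The Todd class

We saw in section 1.2 that $\eta\ge0$. In even dimension we can do better, by comparing the Euler characteristic with the arithmetic genus.

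**Proposition 4.1.** *If $n\geq2$ is even, then $\chi(X)\ge2\cdot12^{n/2}$. Equality holds if and only if every degree $n$ monomial in $p_2,p_3,\dots$, other than $p_2^{n/2}$, has zero integral over $X$.*

*Proof.* By the Koszul resolution,
$$
\chi(\mathcal O_X)=\sum_S(-1)^{|S|}\chi\Big(\mathcal O\big(-\sum_{a\in S}D_a\big)\Big),
$$
where $S$ runs over the sets of columns. On $\mathbb P^{n_r}$ we have $\chi(\mathcal O(-k))=0$ for $0<k\le n_r$. So $S$ contributes only if, in each row, it contains either all or none of the nonzero entries. By condition 3, $S$ is then empty or contains every column. Hence $\chi(\mathcal O_X)=1+(-1)^n=2$.

The Chern roots $\xi$ of $TX$ satisfy $\sum\xi=0$ and $\sum\xi^s=-p_s$ for $s\ge2$. The product formula for $\sinh$ therefore gives
$$
\mathrm{td}(X)=\prod_\xi\frac{\xi/2}{\sinh(\xi/2)}=\exp\sum_{t\ge1}\frac{(-1)^{t-1}\zeta(2t)}{t\,(2\pi)^{2t}}\,p_{2t}.
$$
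Multiply the part of degree $2t$ by $12^t$ and apply the Riemann–Roch theorem. We find
$$
2\cdot12^{n/2}=\int_X\exp\sum_{t\ge1}\theta_t\frac{p_{2t}}{2t},\qquad\theta_t=(-1)^{t-1}\,2\zeta(2t)\Big(\frac3{\pi^2}\Big)^t.
$$
Here $\theta_1=1$ and $|\theta_t|<1$ for $t\ge2$.

On the other hand, $\chi(X)=\int_X\exp\sum_{s\ge2}p_s/s$ by (1.3). Every monomial in the $p_s$ has nonnegative integral over $X$, since $p_s\succeq0$ and $D_a\succeq0$. The monomial $p_2^{n/2}$ has the same coefficient in the two exponentials. Every other monomial of degree $n$ has a strictly larger coefficient in the one for $\chi(X)$. Both claims follow. ∎

**Example 4.2.** For fourfolds $\theta_2=-\frac15$, and the proof gives the identity $\chi=288+\frac3{10}\int_Xp_4$. This explains the gap between $0$ and $288$ found in [4, 5].

### 4.2 Examples

It remains to show that the values $2\cdot12^{n/2}$ and $0$ are attained. Take $k\ge2$ and columns numbered $0,1,\dots,k$. For each $i=1,\dots,k$, introduce two rows:

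- a $\mathbb P^1$, with hyperplane class $x_i$, and with entry $1$ in columns $0$ and $i$;
- a $\mathbb P^2$, with hyperplane class $y_i$, and with entry $3$ in column $i$.

Call this configuration $Q_k^-$. Let $Q_k^+$ be obtained by adding one more row, a $\mathbb P^1$ with class $x_0$ and entry $2$ in column $0$. The dimensions of $Q_k^-$ and $Q_k^+$ are $2k-1$ and $2k$.

Geometrically, column $i$ defines a rational elliptic surface in $\mathbb P^1\times\mathbb P^2$, and $Q_k^-$ is an anticanonical hypersurface in the product of these $k$ surfaces. For $k=2$ this is Schoen's threefold [12].

By (1.4),
$$
[y_i^2]\,(1-y_i)^3\phi(3y_i+x_i)=12x_i\pmod{x_i^2}.
$$
So each $i$ contributes a factor $12$ to (1.1), and sets $x_i=0$ in the remaining factors. Therefore
$$
\eta(Q_k^-)=12^k\phi(0)=0,\qquad\eta(Q_k^+)=12^k\,[x_0]\,(1-x_0)^2\phi(2x_0)=2\cdot12^k .
$$
This completes the proof of Theorem 1.2. ∎

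## References

1. V. Bouchard, "Lectures on complex geometry, Calabi–Yau manifolds and toric geometry," hep-th/0702063.
2. P. Green and T. Hübsch, "Calabi–Yau manifolds as complete intersections in products of complex projective spaces," *Commun. Math. Phys.* **109** (1987) 99.
3. P. Candelas, A. M. Dale, C. A. Lütken and R. Schimmrigk, "Complete intersection Calabi–Yau manifolds," *Nucl. Phys. B* **298** (1988) 493.
4. J. Gray, A. S. Haupt and A. Lukas, "All complete intersection Calabi–Yau four-folds," *JHEP* **07** (2013) 070, arXiv:1303.1832.
5. J. Gray, A. S. Haupt and A. Lukas, "Topological invariants and fibration structure of complete intersection Calabi–Yau four-folds," *JHEP* **09** (2014) 093, arXiv:1405.2073.
6. A. S. Haupt, A. Lukas and K. S. Stelle, "M-theory on Calabi–Yau five-folds," arXiv:0810.2685.
7. R. Alawadhi, D. Angella, A. Leonardo and T. Schettini Gherardini, "Constructing and machine learning Calabi–Yau five-folds," arXiv:2310.15966.
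8. I. Brunner, M. Lynker and R. Schimmrigk, "Unification of M- and F-theory Calabi–Yau fourfold vacua," *Nucl. Phys. B* **498** (1997) 156.
9. S.-S. Wang, "On the connectedness of the standard web of Calabi–Yau 3-folds and small transitions," arXiv:1603.03929.
10. Y. Cao and C. Jiang, "Remarks on Kawamata's effective non-vanishing conjecture for manifolds with trivial first Chern classes," arXiv:1612.00184.
11. J. R. Stallings, "Topology of finite graphs," *Invent. Math.* **71** (1983) 551.
12. C. Schoen, "On fiber products of rational elliptic surfaces with section," *Math. Z.* **197** (1988) 177.
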